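\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}

\title{Negative real sections from Schottky groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~Heller and S.~Heller proved that, in every sufficiently large genus, there is a Riemann surface whose Deligne--Hitchin moduli space has a negative real holomorphic section which is not a twistor line. We give a short and self-contained proof, valid in every genus $g\geq2$. The surface and the section are built from $g$ explicit real matrices. The maximum principle for one scalar function shows that the section is not a twistor line. Away from finitely many closed curves the section yields a solution of the self-duality equations, which we write down in closed form.
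\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
On a compact Riemann surface $M$, Hitchin's self-duality equations \cite{Hi}
\[F^\nabla+[\Phi,\Phi^*]=0,\qquad \dbar^\nabla\Phi=0\]
couple a special unitary connection $\nabla$ on a rank $2$ bundle to a trace-free endomorphism-valued $(1,0)$-form $\Phi$. They hold if and only if the connections
\begin{equation}\tag{$*$}\label{family}
\nabla+\lambda^{-1}\Phi+\lambda\Phi^*,\qquad\lambda\in\C^*,
\end{equation}
are all flat. Such a family defines a real holomorphic section of the Deligne--Hitchin moduli space $\mathcal M_{DH}\to\C P^1$, called a twistor line. Simpson \cite[\S4]{Si} asked whether there are any other real sections.

Biswas, S.~Heller and R\"oser \cite{BHR} attached a sign to each stable real section. Twistor lines are negative, and positive sections exist. The sign does not characterise twistor lines, however. By the main theorem of L.~Heller and S.~Heller \cite[Theorem 4.4]{HH}, in every large genus some Riemann surface admits a negative real section which is not a twistor line. Their proof deforms the spectral data of Willmore tori by a generalised Whitham flow. Examples of large energy were later obtained by analytic gluing \cite{HSW}.

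The simplest proof known to us, and the one closest to ours, is due to S.~Heller \cite{He}. It has three steps. First, a hyperbolic surface is grafted along a geodesic \cite{Go}, and the resulting real projective structure is turned into a flat $\SL(2,\C)$-connection with the help of a spin bundle. Second, this single connection is regarded as a section which is constant over $\C^*$, and the section is shown to be real and negative. Third, the grafted surface is uniformised. The section meets the twistor line of the uniformisation at $\lambda=0$ but differs from it, so it is excluded by Hitchin's uniqueness theorem for twistor lines through a point.

We keep the second step, which is Heller's idea, and replace the other two. We take the Riemann sphere, remove $2g$ round discs and glue the boundary circles by explicit elements of $\SL(2,\R)$. This is Schottky's classical construction. The same matrices define a flat connection on the trivial bundle whose connection form is \emph{real}. A direct computation and the maximum principle then show that no twistor line can have our values at both $\lambda=0$ and $\lambda=1$. The proof uses no grafting, no uniformisation, no loop group factorisation, and neither existence nor uniqueness for the self-duality equations. It gives the theorem of \cite{HH} for all $g\geq2$. It does not treat every conformal structure, which \cite{He} achieves by means of Tanigawa's theorem \cite{Tan}.

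Section \ref{sec:DH} contains the definitions. The connection is constructed in Section \ref{sec:schottky}, the obstruction to being a twistor line is derived in Section \ref{sec:obstruction}, and the two are combined in Section \ref{sec:existence}. Section \ref{sec:higher}, which is not needed for the main theorem, describes the associated singular solution of the self-duality equations.

\section{The Deligne--Hitchin moduli space}\label{sec:DH}

We follow the conventions of \cite[\S1]{HH}. Let $M$ be a compact Riemann surface of genus $g\geq2$ with canonical bundle $K$. The bundle $V=M\times\C^2$ carries the standard determinant, hermitian metric and complex conjugation, and $A^*=\bar A^T$. Gauge transformations act by $\nabla.k=k^{-1}\circ\nabla\circ k$.

\subsection{$\lambda$-connections}
For $\lambda\in\C$, a \emph{$\lambda$-connection} is a holomorphic structure $\dbar$ on $V$ together with an operator $D\colon\Gamma(V)\to\Omega^{1,0}(V)$ such that
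\[D(fv)=\lambda\,\partial f\otimes v+fDv,\qquad D\dbar+\dbar D=0,\]
and such that the induced pair on $\Lambda^2V$ is the trivial one. It is \emph{stable} if every $D$-invariant holomorphic line subbundle has negative degree. For $\lambda=0$ it is a Higgs pair. For $\lambda\neq0$ it amounts to the flat $\SL(2,\C)$-connection $\dbar+\lambda^{-1}D$, and stability means irreducibility.

The gauge classes of polystable $\lambda$-connections form the space $\mathcal M_{Hod}(M)\to\C$. The space $\mathcal M_{DH}\to\C P^1$ is obtained by gluing $\mathcal M_{Hod}(M)$ to $\mathcal M_{Hod}(\overline M)$ over $\lambda\mapsto\lambda^{-1}$, identifying points which have the same flat connection. Its points over $\C^*$ are thus pairs $(\lambda,[\nabla])$. The map
\[\mathcal T(\lambda,[\nabla])=(-\bar\lambda^{-1},[\overline\nabla])\]
extends to an antiholomorphic involution of $\mathcal M_{DH}$. It sends a Higgs pair $(\dbar,\Phi)$ on $M$ to the complex conjugate of $(\dbar,-\Phi)$ on $\overline M$, and so preserves stability.

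\subsection{Real sections}
A holomorphic section $s$ of $\mathcal M_{DH}$ is \emph{stable} if all its values are stable, and \emph{real} if $\mathcal T(s(-\bar\lambda^{-1}))=s(\lambda)$ for all $\lambda$. A \emph{lift} of $s$ is a holomorphic family of flat connections $\nabla^\lambda$, $\lambda\in\C^*$, whose $\lambda$-connections $(\dbar^{\nabla^\lambda},\lambda\partial^{\nabla^\lambda})$ extend holomorphically to $\lambda=0$ and represent $s(\lambda)$ for all $\lambda\in\C$. A \emph{twistor line} is a section with a lift of the form \eqref{family}, where $(\nabla,\Phi)$ solves the self-duality equations.

For a family $\gamma(\lambda)$ of matrix-valued functions we write
\[\gamma^\dagger(\lambda)=\overline{\gamma(-\bar\lambda^{-1})}.\]
This operation is an involution and respects products.

\begin{definition}\label{def:negative}
A stable real section is \emph{negative} if it has a lift $\nabla^\lambda$ and a holomorphic family $\gamma(\lambda)\colon M\to\SL(2,\C)$, $\lambda\in\C^*$, such that
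\[\nabla^\lambda.\gamma(\lambda)=\overline{\nabla^{-\bar\lambda^{-1}}}\qquad\text{and}\qquad\gamma\gamma^\dagger=-\Id.\]
\end{definition}

The sign in the last equation is the invariant of \cite[Lemma 2.15 and Definition 2.16]{BHR}. We will exhibit $\nabla^\lambda$ and $\gamma$ explicitly.

\section{A real connection on a Schottky surface}\label{sec:schottky}

We call a connection $d+\omega$ on $V$ \emph{real} if $\omega$ takes values in $\mathfrak{sl}(2,\R)$. This is stronger than having real monodromy, see Remark \ref{rem:obstruction}.

Fix $g\geq2$. Let $C_{\pm1},\dots,C_{\pm g}\subset\C$ be the circles of radius $1$ with centres $\pm3,\dots,\pm3g$, and let $F\subset\C P^1$ be the complement of the $2g$ open discs which they bound. For $j=1,\dots,g$ put
\[A_j=\begin{pmatrix}3j&9j^2-1\\1&3j\end{pmatrix}\in\SL(2,\R),\qquad A_jz=3j-\frac1{z+3j}.\]
The M\"obius transformation $A_j$ maps $C_{-j}$ onto $C_j$, and the outside of $C_{-j}$ onto the inside of $C_j$. Identifying $z\in C_{-j}$ with $A_jz\in C_j$ therefore turns $F$ into a compact Riemann surface $M$. It is a sphere with $g$ handles.

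\begin{lemma}\label{lem:schottky}
On $M$ there are an irreducible flat real connection $\hat\nabla$ and a line subbundle $L\subset V$ whose second fundamental form
\[\varphi\in\Omega^1(M,\operatorname{Hom}(L,V/L)),\qquad\varphi(v)=\hat\nabla v\bmod L,\]
is of type $(1,0)$ and has no zeros.
\end{lemma}

\begin{proof}
As $\SL(2,\R)$ is connected, there is a smooth map $G\colon F\to\SL(2,\R)$ which equals $\Id$ near $C_{-j}$ and $A_j$ near $C_j$, for every $j$: follow a path from $A_j$ to $\Id$ across a thin collar of $C_j$, and put $G=\Id$ outside these collars. The form $G^{-1}dG$ vanishes near $\partial F$, so
\[\hat\nabla=d+G^{-1}dG\]
is a flat real connection on $M$. Over $F$ it has the parallel frame $G^{-1}$.

A parallel line subbundle is of the form $G^{-1}\ell$ over $F$, with $\ell\in\C P^1$ constant. It is well defined on $M$ only if every $A_j$ fixes $\ell$. The fixed points of $A_j$ are $\pm\sqrt{9j^2-1}$, so $A_1$ and $A_2$ have none in common. Hence $\hat\nabla$ is irreducible.

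Let $\ell_z\subset\C^2$ be the line represented by $z\in\C P^1$, and put $L_z=G(z)^{-1}\ell_z$. Since $A_j^{-1}\ell_{A_jz}=\ell_z$, this is a smooth line bundle on $M$. Finally,
\[\hat\nabla\left(G^{-1}\binom z1\right)=G^{-1}\binom10\,dz,\]
and the vector on the right is not in $L$. At $z=\infty$ the same holds with the section $G^{-1}(1,w)^T$, where $w=1/z$.
\end{proof}

\section{An obstruction to self-duality}\label{sec:obstruction}

\begin{proposition}\label{prop:obstruction}
Let $(\nabla,\Phi)$ be a solution of the self-duality equations on a compact Riemann surface of genus $g\geq2$. If $\Phi$ is nilpotent and has no zeros, then $\nabla+\Phi+\Phi^*$ is not gauge equivalent to a real connection.
\end{proposition}

\begin{proof}
Suppose that $(\nabla+\Phi+\Phi^*).k$ is real for some $k\colon M\to\SL(2,\C)$. Near any point $p$ this connection has an $\SL(2,\R)$-valued parallel frame $R$ with $R(p)=\Id$. Then $\Psi=kR$ is parallel for $\nabla+\Phi+\Phi^*$. In a holomorphic coordinate write $\Phi=\phi\,dz$ and $\nabla=d-a^*dz+a\,d\bar z$, so that
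\[\Psi_z=(a^*-\phi)\Psi,\qquad\Psi_{\bar z}=-(a+\phi^*)\Psi,\qquad\phi_{\bar z}=\phi a-a\phi.\]
For $H=\Psi^*\Psi$ these equations give
\begin{equation}\label{eq:H}
H_z=-2\Psi^*\phi\Psi,\qquad
H_{z\bar z}=2\Psi^*(\phi^*\phi+\phi\phi^*)\Psi=2\tr(\phi\phi^*)\,H.
\end{equation}
The last step uses $XY+YX=\tr(XY)\Id$ for trace-free $2\times2$ matrices.

The imaginary part of $H=R^T(k^*k)R$ is a skew-symmetric $2\times2$ matrix. As $R$ is real with determinant $1$, it equals the imaginary part of $k^*k$. So $u=\operatorname{Im}H_{12}$ is a globally defined function on $M$, and
\[u_{z\bar z}=2\tr(\phi\phi^*)\,u.\]
Since $\tr(\phi\phi^*)>0$, the function $u$ has neither a positive maximum nor a negative minimum. Thus $u=0$, that is, $H$ is symmetric.

By \eqref{eq:H} the matrix $\Psi^*\phi\Psi$ is then symmetric too. At $p$ this says that the columns $k_1,k_2$ of $k$ satisfy
\[k_1^*\phi k_2=k_2^*\phi k_1.\]
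If $\phi k_1$ were zero, then $\phi k_2$ would be a non-zero multiple of $k_1$, because $\phi$ is nilpotent and non-zero. This contradicts the last equation. So $k_1$ never lies in $\ker\Phi$, which is the only eigenline of $\Phi$. Therefore $\det(k_1,\Phi k_1)$ is a smooth section of $K$ without zeros. This is impossible, as $\deg K=2g-2\neq0$.
\end{proof}

\begin{remark}\label{rem:obstruction}
The map $H$ is the equivariant harmonic map to hyperbolic $3$-space associated with the solution \cite{Do}, and \eqref{eq:H} is the harmonic map equation in the hyperboloid model. The proposition is an elementary instance of Hitchin's relation between real Higgs bundles and the Euler class \cite[\S10]{Hi}. It does not apply to the uniformising connection, which has real monodromy but non-zero Euler class. A geometric counterpart is the absence of closed embedded minimal surfaces in Fuchsian Schottky $3$-manifolds \cite[Lemma 5.1]{Co}.
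\end{remark}

\section{Negative real sections in every genus}\label{sec:existence}

The construction of the section below, and the computation of its sign, follow \cite{He}. The gauge $h(\lambda)$ also appears in \cite[\S1.4]{HH}, and the limit at $\lambda=0$ is a special case of \cite{Si2}.

\begin{theorem}\label{thm:main}
For every $g\geq2$ there is a compact Riemann surface of genus $g$ whose Deligne--Hitchin moduli space has a stable, negative, real holomorphic section which is not a twistor line.
\end{theorem}

\begin{proof}
Take $M$, $\hat\nabla$ and $L$ from Lemma \ref{lem:schottky}. With respect to $V=L\oplus L^\perp$ put
\[h(\lambda)=\begin{pmatrix}1&0\\0&\lambda\end{pmatrix},\qquad
\nabla^\lambda=\hat\nabla.h(\lambda)=\begin{pmatrix}\nabla^L&\lambda\psi\\\lambda^{-1}\varphi&\nabla^{L^\perp}\end{pmatrix},\]
where $\nabla^L,\nabla^{L^\perp},\varphi,\psi$ are the blocks of $\hat\nabla$. The gauge $\lambda^{-1/2}h(\lambda)$ has determinant $1$ and acts in the same way as $h(\lambda)$. So $[\nabla^\lambda]=[\hat\nabla]$ for all $\lambda\in\C^*$.

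\smallskip\noindent\emph{The section.}
Since $\varphi$ is of type $(1,0)$, the $\lambda$-connection $(\dbar^{\nabla^\lambda},\lambda\partial^{\nabla^\lambda})$ is polynomial in $\lambda$. Its value at $\lambda=0$ is the Higgs pair
\begin{equation}\label{eq:higgs}
\left(\dbar^L\oplus\dbar^{L^\perp},\ \begin{pmatrix}0&0\\\varphi&0\end{pmatrix}\right).
\end{equation}
The only invariant line subbundle is $L^\perp$. As $\varphi$ trivialises $K\otimes L^{-1}\otimes L^\perp\cong K\otimes(L^\perp)^2$, we have $\deg L^\perp=1-g<0$, and \eqref{eq:higgs} is stable. We obtain a holomorphic section $s$ over $\C$ with stable values, and $s(\lambda)=(\lambda,[\hat\nabla])$ for $\lambda\neq0$.

Because $\hat\nabla$ is real, the holomorphic section $\lambda\mapsto\mathcal T(s(-\bar\lambda^{-1}))$ over $\C P^1\setminus\{0\}$ agrees with $s$ over $\C^*$. Hence $s$ extends to a stable real section over $\C P^1$, with lift $\nabla^\lambda$.

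\smallskip\noindent\emph{The sign.}
Using the reality of $\hat\nabla$ again, $\overline{\nabla^{-\bar\lambda^{-1}}}=\hat\nabla.h^\dagger(\lambda)$. So
\[\gamma=i\lambda\,h^{-1}h^\dagger\]
gauges $\nabla^\lambda$ to $\overline{\nabla^{-\bar\lambda^{-1}}}$. From $\det h=\lambda$ and $\det h^\dagger=-\lambda^{-1}$ we get $\det\gamma=1$. Moreover $\gamma^\dagger=i\lambda^{-1}(h^\dagger)^{-1}h$, and thus $\gamma\gamma^\dagger=-\Id$. The section is negative.

\smallskip\noindent\emph{It is not a twistor line.}
Suppose that $s$ is the twistor line of $(\nabla,\Phi)$. At $\lambda=0$ we see that $(\dbar^\nabla,\Phi)$ is gauge equivalent to \eqref{eq:higgs}, so $\Phi$ is nilpotent and has no zeros. At $\lambda=1$ we see that $\nabla+\Phi+\Phi^*$ is gauge equivalent to the real connection $\hat\nabla$. This contradicts Proposition \ref{prop:obstruction}.
\end{proof}

\section{The higher solution}\label{sec:higher}

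The sections of \cite{HH} solve the self-duality equations away from closed curves and give rise to Willmore surfaces \cite[Theorem 5.4]{HH}. Our section has the same properties. As for the grafting sections of \cite{He}, the harmonic map is essentially the developing map.

Let $W\subset M$ be the image of $F\cap\R P^1$ and let $U=M\setminus W$. The $A_j$ preserve $\R P^1$, so $W$ is a finite union of disjoint closed regular curves, and $U$ is open and dense. We realise $S^3$ as the real projective quadric of all $[X:r]$ with $X$ a hermitian $2\times2$ matrix, $r\in\R$ and $\det X=r^2$. The part $r=1$ consists of two copies $\pm\mathbb H^3$ of hyperbolic space, with common ideal boundary $r=0$.

\begin{theorem}
Over $U$, a family of $\SL(2,\C)$-gauge transformations which is holomorphic for $\lambda\in\C$ takes the lift $\nabla^\lambda$ to the family \eqref{family} of a solution of the self-duality equations, for a suitable hermitian metric. The harmonic map of this solution tends to infinity along $W$. With a suitable choice of the copy $\pm\mathbb H^3$ on each component of $U$, it extends to a smooth equivariant Willmore immersion $\widetilde M\to S^3$ of the universal covering.
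\end{theorem}

\begin{proof}
Since $G$ is real, $V=L\oplus\bar L$ over $U$. Define a hermitian metric by $L\perp\bar L$ and $|v|^2=|\det(v,\bar v)|$ for $v\in L\cup\bar L$. With $z=x+iy$, a local special unitary frame adapted to this splitting is $G^{-1}P$, where
\[P=\frac1{\sqrt{2iy}}\begin{pmatrix}z&\bar z\\1&1\end{pmatrix}.\]
In this frame $\hat\nabla$ has the connection form
\[P^{-1}dP=\frac1{2iy}\begin{pmatrix}dx&d\bar z\\-dz&-dx\end{pmatrix}.\]
So $\hat\nabla=\nabla+\Phi+\Phi^*$, where the diagonal part $\nabla$ is unitary and the lower left part $\Phi$ is of type $(1,0)$. Let $\tilde h(\lambda)=\operatorname{diag}(1,\lambda)$ with respect to $L\oplus\bar L$. Then
\[\nabla^\lambda.(h^{-1}\tilde h)=\hat\nabla.\tilde h=\nabla+\lambda^{-1}\Phi+\lambda\Phi^*\]
is flat for all $\lambda\in\C^*$, so $(\nabla,\Phi)$ is a solution. The gauge $h^{-1}\tilde h$ has determinant $1$. It is the identity on $L$, and it maps $v_1+v_2\in\bar L$, with $v_1\in L$ and $v_2\in L^\perp$, to $\lambda v_1+v_2$. It is therefore polynomial in $\lambda$.

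The harmonic map is the Gram matrix of the parallel frame $G^{-1}$:
\[H=(P^{-1})^*P^{-1}=\frac1{|y|}\begin{pmatrix}1&-x\\-x&|z|^2\end{pmatrix}.\]
It tends to infinity as $z$ approaches $\R P^1$. Taking $\pm H$ where $\pm y>0$, we obtain
\[f(z)=\left[\begin{pmatrix}1&-x\\-x&|z|^2\end{pmatrix}:y\right]\in S^3.\]
This is inverse stereographic projection, a conformal diffeomorphism from $\C P^1$ onto the round sphere $\{X=\bar X\}$. It intertwines the M\"obius action of $A\in\SL(2,\R)$ with $[X:r]\mapsto[(A^{-1})^*XA^{-1}:r]$. The coordinate $z$ continues analytically to an equivariant local biholomorphism $\widetilde M\to\C P^1$. Its composition with $f$ is the required extension. It is totally umbilic, hence Willmore.
\end{proof}

\begin{remark}
The metric induced by $H$ is $|dz|^2/y^2$. Real projective structures are studied in \cite{Fa}, and the singular hyperbolic metrics they define, including ones of Schottky type, in \cite{Tak}. The Willmore surfaces obtained here only cover a round sphere. The argument does not reproduce the particular surfaces of \cite{HH}, which deform the Babich--Bobenko examples.
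\end{remark}

\begin{thebibliography}{HSW}

\bibitem[BHR]{BHR} I.~Biswas, S.~Heller, M.~R\"oser, \emph{Real holomorphic sections of the Deligne--Hitchin twistor space}, Comm. Math. Phys. \textbf{366} (2019), 1099--1133; arXiv:1802.06587.

\bibitem[Co]{Co} B.~Coskunuzer, \emph{Minimal surfaces in hyperbolic 3-manifolds}, arXiv:1806.10549.

\bibitem[Do]{Do} S.~K.~Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. (3) \textbf{55} (1987), 127--131.

\bibitem[Fa]{Fa} G.~Faltings, \emph{Real projective structures on Riemann surfaces}, Compositio Math. \textbf{48} (1983), 223--269.

\bibitem[Go]{Go} W.~M.~Goldman, \emph{Projective structures with Fuchsian holonomy}, J. Differential Geom. \textbf{25} (1987), 297--326.

\bibitem[HH]{HH} L.~Heller, S.~Heller, \emph{Higher solutions of Hitchin's self-duality equations}, arXiv:1801.02402.

\bibitem[He]{He} S.~Heller, \emph{Real projective structures on Riemann surfaces and new hyper-K\"ahler manifolds}, arXiv:1906.10350.

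\bibitem[HSW]{HSW} S.~Heller, L.~Schiemanowski, H.~Weiss, \emph{Transgressive harmonic maps and $\mathrm{SU}(1,1)$ self-duality solutions}, arXiv:2509.09497.

\bibitem[Hi]{Hi} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. (3) \textbf{55} (1987), 59--126.

\bibitem[Si1]{Si} C.~Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 217--281.

\bibitem[Si2]{Si2} C.~Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. \textbf{522}, Amer. Math. Soc., 2010, 183--206.

\bibitem[Tak]{Tak} L.~A.~Takhtajan, \emph{On real projective connections, V.~I.~Smirnov's approach, and black hole type solutions of the Liouville equation}, arXiv:1407.1815.

\bibitem[Tan]{Tan} H.~Tanigawa, \emph{Grafting, harmonic maps and projective structures on surfaces}, J. Differential Geom. \textbf{47} (1997), 399--419.

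\end{thebibliography}

\end{document}
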